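\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,a4wide}
\newcommand{\LL}{\mathcal L}
\newcommand{\NN}{\mathcal N}
\newcommand{\PP}{\mathcal P}
\newcommand{\Sch}{\mathcal S}
\newcommand{\KK}{\mathcal K}
\newcommand{\CC}{\mathcal C}
\newcommand{\bk}{{\bf k}}
\newcommand{\bO}{\boldsymbol{\Omega}}

\title{Hamiltonian systems with long-range interactions:\\ the BBGKY hierarchy at order $1/N^2$\\ with collective effects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the collisional evolution of one-dimensional systems with long-range interactions for which the Lenard-Balescu term vanishes. These include homogeneous systems and axisymmetric inhomogeneous systems with a monotonic frequency profile. Their collision term at order $1/N^2$ was known only when collective effects are neglected. We obtain it in closed form with all collective effects, for linearly stable states and any strength of the coupling. The method is to dress the moments of the distribution function so that two-body collisions leave them exactly invariant. For a class of smooth potentials and uncorrelated initial data, we prove that the dressed moments drift at the rate given by this collision term for $1\ll t\ll N^r$, with some $r>0$. The extension to times of order $N^2$ rests on the usual Bogoliubov hypothesis. The kinetic equation conserves mass, momentum and energy and has an $H$-theorem. For homogeneous systems, collective effects divide the bare three-body amplitude by a product of three dielectric functions. We deduce the acceleration of the relaxation of the HMF model near marginal stability, and we find that collective effects can lift a second-order kinetic blocking.
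\end{abstract}

\section{Introduction}

Stellar systems, plasmas, two-dimensional vortices and mean field spin models all consist of many particles coupled by a weak force of long range \cite{cdr}. After a few dynamical times $t_D$, such a system generally settles in a stable steady state of the Vlasov equation. It then evolves only because the number $N$ of particles is finite. The task of kinetic theory is to find the equation that governs this slow evolution.

Chavanis \cite{chav} expanded the BBGKY hierarchy to order $1/N$ and obtained a kinetic equation for inhomogeneous systems, at the price of dropping the terms that describe the polarization of the medium. These collective effects, known for homogeneous plasmas since Lenard and Balescu \cite{lb}, were later restored by Heyvaerts \cite{hey} and Chavanis \cite{chav12}. As stressed in \cite{chav}, however, the collision term of order $1/N$ vanishes for homogeneous systems in one dimension, and their relaxation was left there as an open question. This {\it kinetic blocking} was first noticed for plasmas \cite{ef}. It also affects axisymmetric inhomogeneous systems whose orbital frequency is monotonic \cite{fr}.

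The next order was attacked by Rocha Filho {\it et al.} \cite{rocha}. A closed equation at order $1/N^2$ was then obtained for the Hamiltonian Mean Field (HMF) model by Fouvry, Bar-Or \& Chavanis \cite{fbc}, for general homogeneous systems by Fouvry, Chavanis \& Pichon \cite{fcp}, and for inhomogeneous systems by Fouvry \cite{f22} (see \cite{vort} for point vortices and \cite{gen} for nearly integrable gases). These derivations are formal and use computer algebra. They neglect collective effects, as well as the source of three-body correlations that is quadratic in the two-body correlation. They therefore apply only to dynamically hot systems, and the simulations of \cite{fbc} depart from them as the system is made colder. A footnote of \cite{fcp} suggests how collective effects might enter, but their derivation is listed as an open problem in \cite{f22}. On the mathematical side, Duerinckx \& Saint-Raymond \cite{dsr} and Duerinckx \cite{due} have justified the collision term of order $1/N$ on timescales that are long but much shorter than $Nt_D$. We know of no such result at order $1/N^2$. In the present paper we remove both approximations, for homogeneous and inhomogeneous systems alike, and we bound the remainder of the expansion.

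In Sec.~\ref{sec_kin}, we derive the kinetic equation (\ref{kin}), whose amplitude is given by Eq.~(\ref{T}). The precise statement that we prove is Eq.~(\ref{main}). In Sec.~\ref{sec_rel}, we establish the $H$-theorem, recover the equations of \cite{fcp,f22} as a limit, and discuss the consequences of collective effects. Three technical steps are carried out in the Appendices.

\section{Kinetic equation at order $1/N^2$}
\label{sec_kin}

The derivation borrows two known ideas. One is the description of fluctuations by dressed particles \cite{rostoker}, or equivalently by van Kampen modes \cite{vk}. The other is the correction of an approximate invariant so as to remove its leading variation, as in normal form theory and in the study of weakly broken integrability \cite{normal}. Combining them spares us from solving the hierarchy for the two-body correlation at order $1/N^2$.

\subsection{The model}

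We consider the class of systems of \cite{f22}. A particle has canonical coordinates $w=(\theta,J)$, where $\theta$ is a $2\pi$-periodic angle and $J\in\mathbb R$. We write $dw=d\theta\,dJ/2\pi$ and $\{a,b\}=\partial_\theta a\,\partial_Jb-\partial_Ja\,\partial_\theta b$. A prime denotes $d/dJ$. The Hamiltonian is\footnote{The terms $i=j$ are constant for a homogeneous system. In general, removing them changes $h$ by a smooth term of order $1/N$, which does not affect the collision term at the order considered.}
\begin{equation}
H=\sum_{i}h(J_i)+\frac1{2N}\sum_{i,j}U(w_i,w_j),\qquad
U(w_1,w_2)=\sum_{k}U_k(J_1,J_2)e^{ik(\theta_1-\theta_2)}.
\end{equation}
At $t=0$ the particles are independent, with probability law $F(J)dw$. The mean field Hamiltonian is $H_0(J)=h(J)+\int U_0(J,J_1)F(J_1)dJ_1$ and the orbital frequency is $\Omega=H_0'$. We set $\psi=\ln F$, $\Omega_j=\Omega(J_j)$ and $F_j=F(J_j)$. A homogeneous system corresponds to $J=\Omega=v$, with constants $U_k$.

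We identify kernels with integral operators and functions with multiplication operators. We call $\Sch$ the Schwartz class. We call $\PP$ the class of smooth functions of one or several points $w$ that have finitely many harmonics and whose derivatives of all orders are bounded by multiples of one fixed power of $1+\sum|J_j|$. We make three assumptions.

(i) The potential has harmonics $|k|\le K$ only, and $U_k=U_{-k}=\sum_\alpha\sigma_{k\alpha}u_{k\alpha}(J_1)u_{k\alpha}(J_2)$ is a finite sum. The $\sigma_{k\alpha}\neq0$ are real numbers and the $u_{k\alpha}$ are real functions, bounded together with all their derivatives.

(ii) We have $F>0$, $F\in\Sch$ and $\psi'\in\PP$. The function $\Omega'$ is bounded together with all its derivatives, and $\inf\Omega'>0$.

(iii) The state is linearly stable. This means that, for $k\ne0$, the dielectric matrix
\begin{equation}
[\epsilon_k(z)]_{\alpha\beta}=\delta_{\alpha\beta}-\sigma_{k\alpha}\int\frac{u_{k\alpha}u_{k\beta}F'}{\Omega-z}\,dJ
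\label{eps}
\end{equation}
is invertible for ${\rm Im}\,z>0$ and for $z=\omega+i0$ with $\omega$ real.

No smallness of $U$ is required, and $F$ need not be close to thermal equilibrium.

\subsection{The $1/N$ expansion}

Let $f$ be the empirical measure of the particles, of mass one, and let $\xi=\sqrt N(f-F)$. We write $\xi(a)=\int a\,\xi\,dw$. Hamilton's equations give $df(a)/dt=f(\{a,H_0+N^{-1/2}U\xi\})$, that is,
\begin{equation}
\frac{d}{dt}\xi(a)=\xi(\ell a)+\frac1{\sqrt N}\,\xi(\{a,U\xi\}),\qquad
\ell a=\Omega\,\partial_\theta a-UF'\partial_\theta a .
\label{klim}
\end{equation}
A {\it form} of degree $n$ is a functional $X(\xi)=\int x(w_1,\dots,w_n)\prod_j\xi(w_j)dw_j$ with $x\in\PP$. Using a partition of unity in the actions and Fourier series, we can write any form as a sum of products $\xi(a_1)\cdots\xi(a_n)$. The sum converges absolutely, with any given number of derivatives, in polynomially weighted norms. It is therefore enough to establish multilinear identities and estimates on products.

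By the Leibniz rule, Eq.~(\ref{klim}) implies
\begin{equation}
\frac{dX}{dt}=\LL X+\frac1{\sqrt N}\,\NN X,
\label{hier}
\end{equation}
where $\LL$ replaces each factor $\xi(a)$ in turn by $\xi(\ell a)$, and $\NN$ replaces it by $\xi(\{a,U\xi\})$. The ensemble average $\langle X\rangle_t$ of a form of degree $n$ involves the distributions of at most $n$ particles, and $\NN$ raises the degree by one. The average of Eq.~(\ref{hier}) is thus the exact BBGKY hierarchy. With the notations $a^t=e^{t\ell}a$ and $X^t=e^{t\LL}X$, it reads
\begin{equation}
\langle X\rangle_t=\langle X^t\rangle_0+\frac1{\sqrt N}\int_0^t\langle\NN X^\tau\rangle_{t-\tau}\,d\tau .
\label{duh}
\end{equation}

We shall see in Sec.~\ref{sec_lin} that the kernel of $X^t$ grows at most polynomially with $t$. We prove in Appendix~\ref{app_bound} that the same is true of the moments of $\xi$, uniformly in $N$. The last term of Eq.~(\ref{duh}) is therefore $O_t(N^{-1/2})$, a notation which stands for a bound $c(1+t)^qN^{-1/2}$ with $c$ and $q$ independent of $N$ and $t$. We also write $O(t^{-\infty})$ for a quantity bounded by $c_n(1+t)^{-n}$ for every $n$.

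Let $G_0$ be the average over the centered Gaussian field of covariance $\int Fa_1a_2-\int Fa_1\int Fa_2$, and let $G_t(Y)=G_0(Y^t)$. For independent particles, the moments of order two and four obey Wick's rule up to $O(1/N)$. For a form $Y$ of degree two or four, we thus recover the Gaussian limit of Braun \& Hepp \cite{bh},
\begin{equation}
\langle Y\rangle_t=G_t(Y)+O_t(N^{-1/2}).
\label{gauss}
\end{equation}

We call a cubic form {\it triadic} if its kernel contains only harmonics in the set
\begin{equation}
\KK=\{\bk=(k_1,k_2,k_3)\in\mathbb Z^3:\ k_1+k_2+k_3=0,\ k_1k_2k_3\ne0\}.
\end{equation}
For a triadic product $X=\xi(a_1)\xi(a_2)\xi(a_3)$, each $a_j$ has zero mean. Hence $\sqrt N\langle X\rangle_0$ is exactly $M_0(X)=\int Fa_1a_2a_3\,dw$. Inserting Eq.~(\ref{gauss}) in Eq.~(\ref{duh}), we get
\begin{equation}
\sqrt N\langle X\rangle_t=M_t(X)+O_t(N^{-1/2}),\qquad
M_t(X)=M_0(X^t)+\int_0^tG_{t-\tau}(\NN X^\tau)\,d\tau .
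\label{third}
\end{equation}

\subsection{The linearized Vlasov equation}
\label{sec_lin}

The linearized dynamics leaves the angular average of $\xi$ unchanged. A harmonic $k\ne0$ obeys $\partial_t\xi_k=-ikL_k\xi_k$ with $L_k=\Omega-F'U_k$, and $\ell$ acts on that harmonic as $ikL_k^\dagger$. The dressed potential is
\begin{equation}
D_k(J_1,J_2;z)=\sum_{\alpha,\beta}u_{k\alpha}(J_1)[\epsilon_k^{-1}(z)]_{\alpha\beta}\,\sigma_{k\beta}\,u_{k\beta}(J_2).
\label{D}
\end{equation}
It satisfies $D_k=U_k+U_kF'(\Omega-z)^{-1}D_k$. Writing $i0_k=i0\,{\rm sgn}(k)$, we introduce the operators
\begin{equation}
P_k(J,J_1)=\frac{D_k(J,J_1;\Omega_1+i0_k)}{\Omega-\Omega_1-i0_k},\qquad W_k=1+F'P_k .
\label{W}
\end{equation}
The column $W_k(\cdot,J_1)$ describes a particle of action $J_1$ together with its polarization cloud. We drop the index $k$ when there is no ambiguity. The equation for $D_k$ shows that $UW$ has kernel $D_k(J,J_1;\Omega_1+i0_k)$. Therefore
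\begin{equation}
UW=[\Omega,P],\qquad LW=W\Omega .
\label{inter}
\end{equation}
We show in Appendix~\ref{app_lin} that, owing to stability, $W$ is an isomorphism of $\Sch$ and $W^\dagger$ is an isomorphism of $\PP$, with
\begin{equation}
W^{-1}=1+F'P^\dagger,\qquad (W^\dagger)^{-1}=1+PF' .
\label{inv}
\end{equation}
It follows that $e^{-ikLt}=We^{-ik\Omega t}W^{-1}$ and $a^t=(W^\dagger)^{-1}e^{ik\Omega t}W^\dagger a$. Each derivative of $a^t$ grows at most polynomially with $t$, and its growth in $J$ is no faster than that allowed for $a$.

\subsection{The kinetic blocking}

Let $\varphi(J)\in\PP$ be a real test function, let $g=\varphi'$, and let $A_\varphi=\sum_i\varphi(J_i)$. Since $\ell\varphi=0$, Eq.~(\ref{klim}) gives
\begin{equation}
\frac{dA_\varphi}{dt}=-\xi(g\,\partial_\theta U\xi)=-\sum_{k\ne0}\frac{ik}2\int\xi_k^*\,(gU_k-U_kg)\xi_k\,dJ .
\label{dA}
\end{equation}
We try to compensate this variation by a quadratic form $B_\varphi=\frac12\xi(b_\varphi\xi)$, with a symmetric kernel $b_\varphi=\sum_{k\neq0}b_k(J_1,J_2)e^{ik(\theta_1-\theta_2)}$. We have $\LL B_\varphi=\sum_k\frac{ik}2\int\xi_k^*(L_k^\dagger b_k-b_kL_k)\xi_k\,dJ$, so we need
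\begin{equation}
L_k^\dagger b_k-b_kL_k=gU_k-U_kg .
\label{homol}
\end{equation}
A solution is
\begin{equation}
b_k=[g,P_k]\,W_k^{-1}.
\label{b}
\end{equation}
Indeed, according to Eq.~(\ref{inter}),
\[
(L^\dagger b-bL)W=[\Omega,[g,P]]-UF'[g,P]=[g,UW]-U[g,W]=(gU-Ug)W .
\]
The commutator has the kernel
\begin{equation}
[g,P_k](J,J_1)=D_k(J,J_1;\Omega_1+i0_k)\,\frac{g(J)-g(J_1)}{\Omega(J)-\Omega(J_1)} .
\label{comm}
\end{equation}
{\it Because $\Omega$ is monotonic, this kernel has no singularity.} It belongs to $\PP$, and so does $b_k$. This is how the kinetic blocking appears in the present approach.

The solution of Eq.~(\ref{homol}) is unique in $\PP$. Indeed, if $L^\dagger b=bL$, the continuous kernel of $W^\dagger bW$ is annihilated by $\Omega_1-\Omega_2$, so it vanishes. Now Eq.~(\ref{homol}) is invariant under complex conjugation, transposition and $k\to-k$. Hence $b_k=b_{-k}$ is real and symmetric.

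We shall make repeated use of the reflection $\theta\to-\theta$. It commutes with $U$ and $b_\varphi$ and changes the sign of the Poisson bracket. It thus anticommutes with $\LL$ and $\NN$. The words even and odd, applied to forms, refer to this reflection.

What remains of $d(A_\varphi+B_\varphi)/dt$ is $N^{-1/2}$ times the odd cubic form
\begin{equation}
\NN B_\varphi=\xi(\{b_\varphi\xi,U\xi\})=C_\varphi+R_\varphi .
\label{C}
\end{equation}
Here $C_\varphi$ is the triadic part, and $R_\varphi$ collects the terms that contain the angular average of $\xi$. The latter can also be compensated: we construct in Appendix~\ref{app_zero} an even cubic form $E_\varphi$ such that $\LL E_\varphi=-R_\varphi$. We define the {\it dressed moment}
\begin{equation}
m_\varphi(t)=\frac1N\Big\langle A_\varphi+B_\varphi+\frac1{\sqrt N}E_\varphi\Big\rangle_t .
\label{m}
\end{equation}
It obeys the exact equation
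\begin{equation}
N^2\,\frac{dm_\varphi}{dt}=\sqrt N\,\langle C_\varphi\rangle_t+\langle\NN E_\varphi\rangle_t .
\label{exact}
\end{equation}
The right-hand side is needed only to leading order, where it is given by Eqs.~(\ref{gauss}) and (\ref{third}).

\subsection{The two-body and three-body correlations}

For $k\ne0$, the covariance operator of $G_t$ is $\Sigma(t)=e^{-ikLt}Fe^{ikL^\dagger t}$. We compare it with the covariance of independent dressed particles,
\begin{equation}
\Sigma=WFW^\dagger ,
\end{equation}
which is stationary since $L\Sigma=\Sigma L^\dagger$. Let $b_\psi$ be the kernel (\ref{b}) for $g=\psi'=F'/F$. Then $b_\psi\Sigma=\psi'PFW^\dagger-PF'W^\dagger$, and $PF'W^\dagger=1-W^\dagger$ by Eq.~(\ref{inv}). Hence $1+b_\psi\Sigma=(1+\psi'PF)W^\dagger$. Multiplying by $F$, we obtain
\begin{equation}
\Sigma a=F\hat a,\qquad\hbox{where}\quad \hat a=a+b_\psi\Sigma a .
\label{hat}
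\end{equation}
The transpose of the identity $\Sigma=F+Fb_\psi\Sigma$ is $\Sigma^T(1-b_\psi F)=F$. Applied to $\hat a$, it gives $\Sigma^Ta=\Sigma a$. Since $\Sigma_k^T=\Sigma_{-k}$, the operator $\Sigma$ commutes with the reflection.

All the transients are controlled by one estimate,
\begin{equation}
b_\psi\Sigma a^t=[\psi',P]\,Fe^{ik\Omega t}W^\dagger a=O(t^{-\infty}).
\label{mix}
\end{equation}
It holds with all derivatives, up to a fixed polynomial weight in $J$. It follows by repeated integration by parts, since the kernel (\ref{comm}) is smooth and $FW^\dagger a\in\Sch$. For $s,\tau\ge0$, we deduce that, in $\Sch$,
\begin{equation}
(\Sigma(s)-\Sigma)a^\tau=-e^{-ikLs}Fb_\psi\Sigma a^{s+\tau}=O\big((s+\tau)^{-\infty}\big).
\label{mix2}
\end{equation}
Thus $G_t$ converges rapidly to the Gaussian average $G_\infty$ whose covariance is $\Sigma$ for $k\ne0$ and is unchanged for $k=0$. Since $G_\infty$ is invariant under reflection and $\NN E_\varphi$ is odd,
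\begin{equation}
G_t(\NN E_\varphi)=O(t^{-\infty}).
\label{NE}
\end{equation}

We turn to the three-body correlations. Let $X=\xi(a_1)\xi(a_2)\xi(a_3)$, where $a_j$ has the single harmonic $k_j$ and $\bk\in\KK$. No two of these factors can be paired with each other in Wick's rule, because $k_i+k_j\ne0$. Therefore
\begin{align}
G_s(\NN X)&=\sum_{\rm perm}\int(\Sigma(s)a_2)\,\{a_3,U\Sigma(s)a_1\}\,dw,\label{wick1}\\
G_\infty(XC_\psi)&=\sum_{\rm perm}\int(\Sigma a_2)\,\{b_\psi\Sigma a_3,U\Sigma a_1\}\,dw,\label{wick2}
\end{align}
where the sums run over the six permutations of the indices. Equation (\ref{wick1}) contains the product of two-body correlations that is neglected in \cite{fbc,fcp,f22}. We add the two equations for $s=\infty$, use Eq.~(\ref{hat}) and integrate by parts:
\begin{equation}
G_\infty(\NN X)+G_\infty(XC_\psi)=\sum_{\rm cyc}\int F\{\hat a_2\hat a_3,U\Sigma a_1\}\,dw
=\sum_{\rm cyc}\int F'\hat a_2\hat a_3\,\partial_\theta U\Sigma a_1\,dw .
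\label{sum}
\end{equation}
The sums now run over the three cyclic permutations.

Let us define $\hat M(X)=\int F\hat a_1\hat a_2\hat a_3\,dw$. The stationarity of $\Sigma$ gives $F\,\widehat{\ell a}=\partial_\theta(\Omega F\hat a-F'U\Sigma a)$. In $\hat M(\LL X)$, the terms proportional to $\Omega$ form a total derivative in $\theta$, and the other terms are the opposite of Eq.~(\ref{sum}). We have thus proved that, for every triadic form,
\begin{equation}
\hat M(\LL X)+G_\infty(\NN X)=-G_\infty(XC_\psi).
\label{key}
\end{equation}
We apply this identity to $X^\tau$, integrate over $0\le\tau\le t$, and combine the result with Eq.~(\ref{third}):
\begin{align}
M_t(X)={}&\hat M(X)-\int_0^tG_\infty(X^\tau C_\psi)\,d\tau\nonumber\\
&+(M_0-\hat M)(X^t)+\int_0^t(G_{t-\tau}-G_\infty)(\NN X^\tau)\,d\tau .
\label{Mt}
\end{align}
Each term of $(M_0-\hat M)(X^t)$ contains a factor of the type (\ref{mix}). By Eq.~(\ref{wick1}), each term of the last integrand contains a factor of the type (\ref{mix2}) with $s+\tau=t$. The other factors grow at most polynomially with $t$, and a Schwartz factor is always present to make the integral over $J$ converge. The second line of Eq.~(\ref{Mt}) is therefore $O(t^{-\infty})$.

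For $X=C_\varphi$ we also have $\hat M(C_\varphi)=0$, because $C_\varphi$ is odd and $\hat M$ is invariant under reflection. We are left with a formula of the Green-Kubo type, valid far from thermal equilibrium:
\begin{equation}
M_t(C_\varphi)=-\int_0^tG_\infty(C_\varphi^\tau C_\psi)\,d\tau+O(t^{-\infty}).
\label{GK}
\end{equation}

\subsection{The kinetic equation for spatially inhomogeneous systems}

To evaluate Eq.~(\ref{GK}), we set $\xi_k=W_k\eta_k$. Under $G_\infty$, the field $\eta_k(J)$ is a white noise of intensity $F(J)$. Under the linearized dynamics, it is multiplied by $e^{-ik\Omega\tau}$. In these variables,
\[
C_\varphi=\frac16\sum_{\bk\in\KK}\int c^\varphi_\bk\,\eta_{k_1}(J_1)\eta_{k_2}(J_2)\eta_{k_3}(J_3)\,d{\bf J},
\]
where $d{\bf J}=dJ_1dJ_2dJ_3$ and $c^\varphi_\bk\in\PP$ is symmetric in the pairs $(k_j,J_j)$. With $\bk\cdot\bO=\sum_jk_j\Omega_j$, Wick's rule yields
\begin{equation}
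G_\infty(C_\varphi^\tau C_\psi)=\frac16\sum_{\bk\in\KK}\int c_\bk^\varphi\,(c_\bk^\psi)^*\,e^{-i\bk\cdot\bO\tau}F_1F_2F_3\,d{\bf J}.
\end{equation}
This function decays faster than any power of $\tau$. It is even in $\tau$, since the reflection reverses the linearized dynamics and both forms are odd. Its integral over $\tau>0$ is thus half of its integral over the real line, and
\begin{equation}
M_t(C_\varphi)=-\frac\pi6\sum_{\bk\in\KK}\int\delta(\bk\cdot\bO)\,c_\bk^\varphi\,(c_\bk^\psi)^*F_1F_2F_3\,d{\bf J}+O(t^{-\infty}).
\label{golden}
\end{equation}

It remains to compute $c^\varphi_\bk$ at resonance. The condition $\bk\cdot\bO=0$ means that there is a number $\lambda$ such that
\begin{equation}
\Omega_2-\Omega_3=k_1\lambda,\qquad\Omega_3-\Omega_1=k_2\lambda,\qquad\Omega_1-\Omega_2=k_3\lambda .
\label{lambda}
\end{equation}
By continuity, we may assume $\lambda\ne0$, so that the three actions are distinct. We introduce the following functions of $J$:
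\begin{equation}
\Phi_j=D_{k_j}(J,J_j;\Omega_j+i0_{k_j}),\quad S_j=\frac{\Phi_j}{\Omega-\Omega_j-i0_{k_j}},\quad
\Delta_j=\Omega-\Omega_j,\quad\gamma_j=g-g(J_j).
\label{S}
\end{equation}
The distributions $S_j$ are singular at different points, so their products are well defined. The dressed particle $j$ is $\delta(J-J_j)+F'S_j$. Its image by $U$ is $\Phi_j=\Delta_jS_j$ and, by Eq.~(\ref{b}), its image by $b_\varphi$ is $\gamma_jS_j$. Equation (\ref{C}) then gives
\begin{gather}
c_\bk^\varphi=\sum_{\rm cyc}\int\big[\delta(J-J_3)+F'S_3\big]Y_{12}\,dJ,\label{c}\\
Y_{12}=ik_1\gamma_1S_1(\Delta_2S_2)'-ik_2(\gamma_1S_1)'\Delta_2S_2+(1\leftrightarrow2).
\end{gather}
Let $\Gamma_\varphi=\sum_jk_j\varphi'(J_j)$. At resonance, we have $\sum_jk_j\Delta_j=0$ and $\sum_jk_j\gamma_j=-\Gamma_\varphi$ for all $J$. Expanding the derivatives and using these two relations, we find
\begin{equation}
iY_{12}=S_1S_2\big[\Gamma_\varphi\Omega'+k_3(\gamma_3\Omega'-\Delta_3g')\big]-(\gamma_1\Delta_2-\gamma_2\Delta_1)(k_1S_1S_2'-k_2S_1'S_2).
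\label{Y}
\end{equation}

At $J=J_3$ we have $\gamma_3=\Delta_3=0$, so that $k_1(\gamma_1\Delta_2-\gamma_2\Delta_1)=-\Gamma_\varphi\Delta_2$ and $k_2(\gamma_1\Delta_2-\gamma_2\Delta_1)=\Gamma_\varphi\Delta_1$. Hence
\begin{equation}
iY_{12}(J_3)=\Gamma_\varphi\big[\Omega'S_1S_2+\Delta_1S_1'S_2+\Delta_2S_1S_2'\big]_{J=J_3}.
\end{equation}
In the sum $i\sum_{\rm cyc}S_3Y_{12}$, the coefficient of $S_1S_2S_3$ is $3\Gamma_\varphi\Omega'-\Gamma_\varphi\Omega'$. The coefficient of $S_1'S_2S_3$ is $k_2(\gamma_1\Delta_2-\gamma_2\Delta_1)-k_3(\gamma_3\Delta_1-\gamma_1\Delta_3)=\Gamma_\varphi\Delta_1$. Hence
\begin{equation}
i\sum_{\rm cyc}S_3Y_{12}=\Gamma_\varphi\Big[2\Omega'S_1S_2S_3+\sum_{\rm cyc}\Delta_1S_1'S_2S_3\Big].
\end{equation}
The test function thus factors out. Since $\Delta_jS_j'=\Phi_j'-\Omega'S_j$, we obtain $c^\varphi_\bk=-i\Gamma_\varphi T_\bk$, with the {\it dressed three-body amplitude}
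\begin{equation}
\boxed{\begin{aligned}
T_\bk={}&\sum_{\rm cyc}\big[\Phi_1'S_2+S_1\Phi_2'-\Omega'S_1S_2\big]_{J=J_3}\\
&+\int F'\big[\Phi_1'S_2S_3+S_1\Phi_2'S_3+S_1S_2\Phi_3'-\Omega'S_1S_2S_3\big]dJ .
\end{aligned}}
\label{T}
\end{equation}
The first line describes one particle moving in the dressed fields of the two others. The second line describes the coupling of the three dressed fields through the nonlinear response of the medium. It has no counterpart in the theory without collective effects.

The limit in Eq.~(\ref{golden}) is now explicit:
\begin{equation}
\CC(\varphi)=-\frac\pi6\sum_{\bk\in\KK}\int\delta(\bk\cdot\bO)\,|T_\bk|^2\,\Gamma_\varphi\,\Gamma_\psi\,F_1F_2F_3\,d{\bf J}.
\label{weak}
\end{equation}
The sum is finite, because $T_\bk=0$ unless two of the $|k_j|$ are at most $K$. The integral converges absolutely, because $\Gamma_\varphi T_\bk$ is the restriction of a function of $\PP$. Collecting Eqs.~(\ref{gauss}), (\ref{third}), (\ref{exact}), (\ref{NE}) and (\ref{golden}), we have proved the following result.

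\medskip
{\it Under assumptions (i)--(iii), for every $\varphi(J)\in\PP$ there are constants $q$, $c$ and $c_n$ such that, for all $N\ge1$, $t\ge0$ and $n\ge0$,}
\begin{equation}
\Big|N^2\frac{dm_\varphi}{dt}-\CC(\varphi)\Big|\le\frac{c_n}{(1+t)^n}+c\,\frac{(1+t)^q}{\sqrt N}.
\label{main}
\end{equation}

The corresponding kinetic equation is $\int\varphi\,\partial_tF\,dJ=\CC(\varphi)/N^2$. Using the symmetry between the three particles and integrating by parts, we can write it as
\begin{equation}
\boxed{\frac{\partial F_1}{\partial t}=\frac{\pi}{2N^2}\frac{\partial}{\partial J_1}\sum_{\bk\in\KK}k_1\int dJ_2dJ_3\,|T_\bk|^2\,\delta(\bk\cdot\bO)\Big(\bk\cdot\frac{\partial}{\partial{\bf J}}\Big)F_1F_2F_3 .}
\label{kin}
\end{equation}
The integral is a Hadamard finite part at $\lambda=0$. To see this, note that $\Gamma_\varphi/\lambda^2$ is smooth at resonance by Taylor's formula, and that it equals $-k_1k_2k_3$ for $\varphi'=\Omega^2$. Thus $\lambda^2T_\bk$ is smooth, and the integrand of Eq.~(\ref{kin}) is a smooth function divided by $\lambda^2$. The finite parts associated with the three terms of $\Gamma_\varphi$ add up to the convergent integral (\ref{weak}).

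\subsection{Summary and domain of validity}

The estimate (\ref{main}) follows from the Hamiltonian dynamics without any closure. It identifies the rate of change of the dressed moments for $1\ll t\ll N^{1/(2q)}$, after the initial transients and before $F$ has changed appreciably. If $F_N(J,t)$ denotes the true one-particle distribution, Eqs.~(\ref{gauss}), (\ref{m}) and (\ref{mix2}) give
\begin{equation}
m_\varphi(t)=\int\varphi F_N\,dJ+\frac1N\big[G_\infty(B_\varphi)+O(t^{-\infty})+O_t(N^{-1/2})\big].
\label{offset}
\end{equation}
The dressed and ordinary moments therefore differ by an offset of order $1/N$. We have not proved that the time derivative of this offset is negligible at order $1/N^2$, so Eq.~(\ref{main}) is a statement about the dressed moments only.

To use Eq.~(\ref{kin}) up to $t\sim N^2t_D$, one must assume that the correlations keep adjusting to the current distribution for as long as it remains stable. The offset is then $1/N$ times a functional of $F$, and it modifies $\partial_tF$ only at order $1/N^3$. This is the Bogoliubov hypothesis, which also underlies the Lenard-Balescu equation and the equations of \cite{fbc,fcp,f22}. We do not prove it.

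\section{Slow collisional relaxation}
\label{sec_rel}

We now discuss the properties of Eq.~(\ref{kin}), in which $\Omega$ and $T_\bk$ are computed from the current distribution.

\subsection{Conservation laws and $H$-theorem}

At resonance, $\Gamma_\varphi$ vanishes for $\varphi=1$, $J$ and $H_0$. Since $H_0$ is the functional derivative of the mean field energy, Eq.~(\ref{weak}) shows that mass, momentum and energy are conserved. Taking $\varphi=-\psi$, we find that the Boltzmann entropy $S_B=-\int F\ln F\,dJ$ satisfies
\begin{equation}
\dot S_B=\frac{\pi}{6N^2}\sum_{\bk\in\KK}\int\delta(\bk\cdot\bO)\,|T_\bk|^2\,\Gamma_\psi^2\,F_1F_2F_3\,d{\bf J}\ \ge0 .
\end{equation}
The Boltzmann distributions $F\propto e^{-\beta H_0+\mu J}$ have $\Gamma_\psi=0$ at resonance and are stationary.

Conversely, suppose that $\dot S_B=0$. Let $K$ be the highest harmonic present in $U$ and take $\bk=(K,K,-2K)$, for which $\Phi_3=0$. When the three actions tend to a common value $J$, Eq.~(\ref{T}) gives
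\begin{equation}
T_\bk\Gamma_\psi\to\Omega'\,D_K(J,J;\Omega+i0)^2\,\frac{d^2\psi'}{d\Omega^2}.
\end{equation}
This limit must vanish. If $D_K(J,J;\Omega+i0)\neq0$ on a dense set of $J$, then $\psi'$ is an affine function of $\Omega$, and $F$ is a Boltzmann distribution. The condition always holds for a homogeneous system, where $D_K=U_K/\epsilon_K$. For such a system, {\it the collision term of order $1/N^2$ is nonzero for every non-Maxwellian distribution satisfying (ii) and (iii)}, however strong the collective effects.

\subsection{The limit of dynamically hot systems}

To lowest order in $U$, we have $\Phi_j=U_{k_j}(J,J_j)$ and the second line of Eq.~(\ref{T}) is negligible. Using Eq.~(\ref{lambda}), we get
\begin{equation}
T^{\rm bare}_\bk=\frac1{k_1k_2k_3\lambda^2}\sum_{\rm cyc}k_3\big[\Omega'\Phi_1\Phi_2+\lambda(k_1\Phi_1\Phi_2'-k_2\Phi_1'\Phi_2)\big]_{J=J_3}.
\label{bare}
\end{equation}
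In \cite{f22}, the resonance vector is written $(k_1+k_2,-k_1,-k_2)$. With this labelling, the cyclic sum in Eq.~(\ref{bare}) is $\mathcal U^{(2)}-\lambda\,\mathcal U^{(1)}$, where $\mathcal U^{(1)}$ and $\mathcal U^{(2)}$ are given by Eqs.~(B2) and (B3) of that paper. For unit total mass, the distribution function used there is $F/2\pi$, which turns our prefactor $\pi/2N^2$ into $2\pi^3/N^2$. We thus recover Eq.~(4) of \cite{f22}, and with it Eq.~(4) of \cite{fcp}. Since those equations were obtained by a different method, this is an independent check of the derivation.

\subsection{Spatially homogeneous systems}

For a homogeneous system, $\Phi_j=U_{k_j}/\epsilon_j$ does not depend on $v$, where
\begin{equation}
\epsilon_j=1-U_{k_j}I_j,\qquad I_j=\int\frac{F'(v)}{v-v_j-i0_{k_j}}\,dv .
\end{equation}
Decomposing $S_1S_2S_3$ into partial fractions, we obtain from Eq.~(\ref{T})
\[
T_\bk=-\sum_{\rm cyc}\frac{\Phi_1\Phi_2\,(1+\Phi_3I_3)}{(v_3-v_1)(v_3-v_2)} .
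\]
Now $1+\Phi_3I_3=1/\epsilon_3$, so the three terms have a common factor:
\begin{equation}
T_\bk=\frac{k_1U_{k_2}U_{k_3}+k_2U_{k_3}U_{k_1}+k_3U_{k_1}U_{k_2}}{k_1k_2k_3\,\lambda^2\,\epsilon_1\epsilon_2\epsilon_3}=\frac{T_\bk^{\rm bare}}{\epsilon_1\epsilon_2\epsilon_3},\qquad\lambda=\frac{v_1-v_2}{k_3}.
\label{hom}
\end{equation}
{\it Collective effects amount to dividing the integrand of the equation of \cite{fcp} by $|\epsilon_1\epsilon_2\epsilon_3|^2$.}

This differs from the substitution $U_k\to U_k/\epsilon_k$ that leads from the Landau equation to the Lenard-Balescu equation. That substitution would attach only two dielectric functions to each term of the numerator. The third one comes from the nonlinear response. The difference is clear for a contact interaction, with $U_k$ independent of $k$, where particles cannot redistribute their velocities \cite{fcp}. The amplitude (\ref{hom}) then vanishes, as it should, whereas the substitution would give a spurious relaxation.

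The one-dimensional plasma, $U_k=u/k^2$, has infinitely many harmonics and is not covered by Eq.~(\ref{main}). Applied formally, Eq.~(\ref{hom}) gives $T_\bk=3u^2/[(k_1k_2k_3\lambda)^2\epsilon_1\epsilon_2\epsilon_3]$.

\subsection{The HMF model}

The HMF model has $U_{\pm1}=-1/2$ and no other nonzero harmonic, so it satisfies assumption (i). Only the six vectors obtained from $\pm(1,1,-2)$ by permutation contribute. With $\bar v=(v_1+v_2)/2$ and $\Gamma_\varphi=\varphi'(v_1)+\varphi'(v_2)-2\varphi'(\bar v)$, Eq.~(\ref{weak}) becomes
\begin{equation}
\CC(\varphi)=-\frac\pi2\int\frac{Z(v_1,v_2)\,dv_1dv_2}{|\epsilon(v_1)|^2|\epsilon(v_2)|^2},\qquad
Z=\frac{\Gamma_\varphi\Gamma_\psi}{(v_1-v_2)^4}F(v_1)F(v_2)F(\bar v),
\label{hmf}
\end{equation}
where $\epsilon(v)=1+\frac12\int F'(v_1)dv_1/(v_1-v-i0)$. The function $Z$ is smooth and symmetric.

This formula describes the approach to the dynamical phase transition discussed in \cite{chav}, which the theory of hot systems cannot reach. Consider a smooth family of even distributions with $F'(v)<0$ for $v>0$ and $F''(0)<0$. Let it tend to a marginal distribution with the same properties, so that $\epsilon_0=\epsilon(0)\to0^+$. Near $v=0$ we have $\epsilon(v)=\epsilon_0+i\pi F''(0)v/2+O(v^2)$. Therefore $|\epsilon|^{-2}$ develops a Lorentzian peak of area $2/(|F''(0)|\epsilon_0)$.

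One might expect a rate proportional to $\epsilon_0^{-2}$, but $Z(0,0)\propto\psi'''(0)=0$. For even $\varphi$, we have $Z(v,0)=O(v^2)$ and $Z(v_1,v_2)=Z(v_1,0)+Z(0,v_2)+O(|v_1v_2|)$ near the origin. The last term contributes $O(\ln^2\epsilon_0)$. The leading contribution thus comes from one velocity lying in the peak:
\begin{equation}
\lim_{\epsilon_0\to0}\epsilon_0\,\CC(\varphi)=-\frac{2\pi}{|F''(0)|}\int\frac{Z(v,0)}{|\epsilon(v)|^2}\,dv .
\end{equation}
The integral is evaluated on the marginal distribution and converges. The evolution time therefore scales like $\epsilon_0N^2t_D$ close to the threshold. Here the limit $N\to+\infty$ is taken before $\epsilon_0\to0$.

\subsection{About the second-order kinetic blocking}

Fouvry \cite{f22} found that, for $\Omega=J$, the bare amplitude vanishes identically when $U_k\propto|J_1-J_2|^\alpha/|k|^\alpha$. He inferred a relaxation time of order $N^3t_D$ when collective effects can be neglected. These potentials do not satisfy assumption (i), but the amplitude (\ref{T}) can still be evaluated. We take $U_k=u(J_1-J_2)^2/k^2$ for $k\neq0$ and expand in powers of $u$.

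To first order, $\Phi_j=u\Delta_j^2/k_j^2$ and $S_j=u\Delta_j/k_j^2$. The bracket in the first line of Eq.~(\ref{T}) equals $-3u^2\lambda^2/(k_1k_2)$. Its cyclic sum vanishes, in agreement with \cite{f22}.

The term of order $u^3$ is a polynomial on the resonant plane. We compute it for $J_1=J_2=J_3=J_*$, and we set $I=\int F'(J-J_*)^3dJ$. The second line of Eq.~(\ref{T}) gives $5u^3I/(k_1k_2k_3)^2$. The first correction to $\Phi_1(J_*)$ is $u^2I/k_1^4$, and it changes the bracket at $J_3$ by $-u^3I/(k_1k_2)^3$. Since $\sum_jk_j^3=3k_1k_2k_3$, the six terms of this type add up to $-6u^3I/(k_1k_2k_3)^2$. After an integration by parts, the term of order $u^3$ in $T_\bk$ is therefore
\begin{equation}
\frac{3u^3}{(k_1k_2k_3)^2}\int F(J)\,(J-J_*)^2\,dJ\ \ne0 .
\end{equation}
For this potential, Eq.~(\ref{kin}) predicts that collective effects lift the second-order blocking. The system relaxes at a rate proportional to $u^6/N^2$, to be compared with $u^4/N^2$ for a generic weak potential.

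\section{Conclusions and perspectives}

We have obtained the collision term of order $1/N^2$ for kinetically blocked systems with all collective effects included. Equation (\ref{kin}) is to the equations of \cite{fbc,fcp,f22} what the Lenard-Balescu equation is to the Landau equation. It has the same resonances, invariants and $H$-theorem, but its amplitude contains both the linear and the nonlinear response of the medium. For homogeneous systems, these combine into a product of three dielectric functions. The estimate (\ref{main}) connects this collision term to the $N$-body dynamics with a controlled error.

Three problems remain. The first is to justify the kinetic equation up to times of order $N^2t_D$. The second is to extend the proof to singular potentials and to actions confined to an interval or a half-line, as required for plasmas, classical spins and point vortices. The third is a comparison with $N$-body simulations, which we have not attempted. Equation (\ref{hmf}) has no free parameter and could be tested on the fluxes measured at several temperatures in \cite{fbc}.

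\appendix

\section{Completeness of the dressed particles}
\label{app_lin}

We take $k>0$, the case $k<0$ following by complex conjugation. The change of variable $J\to\Omega$ preserves $\Sch$ and $\PP$. The Cauchy transform of a Schwartz function is bounded with all its derivatives up to the real axis, and it vanishes at infinity. By assumption (iii), $D(z)$ is therefore analytic in each half-plane and bounded with all its derivatives up to the real axis. Moreover $D(z)^T=D(z)$ and $D(z)^*=D(z^*)$. Since $D$ has finite rank, $P$ and $P^\dagger$ are finite sums of Cauchy transforms composed with multiplications by smooth bounded functions. They map $\Sch$ continuously into the functions that are bounded with all their derivatives. Hence $1+F'P$ and $1+F'P^\dagger$ preserve $\Sch$, while $1+PF'$ and $1+P^\dagger F'$ preserve $\PP$.

The relations (\ref{inv}) follow by direct multiplication from
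\begin{equation}
P^\dagger F'P=PF'P^\dagger=-P-P^\dagger .
\label{unit}
\end{equation}
By Eq.~(\ref{W}), the kernel of $-P-P^\dagger$ is the limit for $\kappa\to0^+$ of
\begin{equation}
\frac{D(J_1,J_2;\Omega_2+i\kappa)-D(J_1,J_2;\Omega_1-i\kappa)}{\Omega_2-\Omega_1+2i\kappa}.
\label{target}
\end{equation}
On the other hand, Eqs.~(\ref{eps}) and (\ref{D}) imply
\begin{equation}
D(z_1)-D(z_2)=D(z_1)\,F'\Big(\frac1{\Omega-z_1}-\frac1{\Omega-z_2}\Big)D(z_2).
\label{res}
\end{equation}
Taking $z_1=\Omega_1-i\kappa$ and $z_2=\Omega_2+i\kappa$ and dividing by $z_1-z_2$, we see that the limit of (\ref{target}) is the kernel of $P^\dagger F'P$. Equation (\ref{res}) also gives
\begin{equation}
D(\omega+i0)-D(\omega-i0)=2\pi i\,D(\omega+i0)\,F'\delta(\Omega-\omega)\,D(\omega-i0).
\label{jump}
\end{equation}
The kernel of $PF'P^\dagger$ is consequently the limit of
\[
\frac1{2\pi i}\int\frac{D(J_1,J_2;\omega+i0)-D(J_1,J_2;\omega-i0)}{(\Omega_1-\omega-i\kappa)(\Omega_2-\omega+i\kappa)}\,d\omega .
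\]
We close the contour in the upper half-plane for the first term and in the lower half-plane for the second. By stability, the only poles are $\Omega_2+i\kappa$ and $\Omega_1-i\kappa$ respectively. Their residues give (\ref{target}) again, which proves Eq.~(\ref{unit}).

\section{The axisymmetric fluctuations}
\label{app_zero}

Let $\zeta(J)$ be the angular average of $\xi$, and let $\tilde\xi=\xi-\zeta$. Since $b_\varphi$ has no harmonic $k=0$, the non-triadic part of Eq.~(\ref{C}) is
\[
R_\varphi=\zeta(\{b_\varphi\tilde\xi,U\tilde\xi\})+\tilde\xi(\{b_\varphi\tilde\xi,U_0\zeta\})
=\sum_{k>0}\int r_k(J_1,J_2,J_3)\,\eta_k^*(J_1)\eta_k(J_2)\zeta(J_3)\,d{\bf J},
\]
where $\xi_k=W_k\eta_k$ and $r_k\in\PP$. We claim that $r_k$ vanishes for $J_1=J_2$.

Let $n=W_k(\cdot,J_1)$ and $\Phi=U_kn$. By Eq.~(\ref{comm}), $b_kn=\rho\Phi$, where $\rho=[g-g(J_1)]/(\Omega-\Omega_1)$ is real and smooth. With $\nu=(U_0\zeta)'$, we have
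\[
\int r_k(J_1,J_1,J_3)\zeta(J_3)\,dJ_3=ik\int\zeta\,(\rho|\Phi|^2)'\,dJ+ik\int\nu\rho\,n^*\Phi\,dJ+{\rm c.c.}
\]
The first term is imaginary and cancels with its conjugate. For the second, we use $n^*=\delta(J-J_1)+F'\Phi^*/(\Omega-\Omega_1+i0)$ to get
\[
{\rm Im}\int\nu\rho\,n^*\Phi\,dJ=\Big[\nu\rho\Big({\rm Im}\,\Phi-\frac{\pi F'}{\Omega'}|\Phi|^2\Big)\Big]_{J=J_1}.
\]
This vanishes by Eq.~(\ref{jump}), evaluated at $(J_1,J_1)$ with $\omega=\Omega_1$. The claim follows.

The function $ir_k/[k(\Omega_1-\Omega_2)]$ therefore belongs to $\PP$. The operator $\LL$ multiplies $\eta_k^*(J_1)\eta_k(J_2)\zeta(J_3)$ by $ik(\Omega_1-\Omega_2)$. Replacing $r_k$ by this function in $R_\varphi$, we thus obtain a cubic form $E$ with $\LL E=-R_\varphi$. Since $R_\varphi$ is odd and $\LL$ reverses parity, the even part of $E$ satisfies the same equation. We take it as $E_\varphi$.

\section{A bound on the fluctuations}
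\label{app_bound}

Fix $p\ge0$ such that the kernels under consideration grow at most like $(1+|J|)^p$ in each variable. The operations $e^{t\LL}$ and $\NN$ preserve this property. Let $\mathcal H$ be the Hilbert space with squared norm $\sum_{|\alpha|\le3}\int|\partial^\alpha a|^2(1+J^2)^{-p-1}dw$, and let $\|\cdot\|$ be the dual norm. A form of degree $n$ satisfies $|X(\xi)|\le\|x\|_{\mathcal H^{\otimes n}}\|\xi\|^n$, so it is enough to bound the moments of $\|\xi\|$. By the Sobolev inequality,
\begin{equation}
\|\delta_w\|\le c(1+|J|)^{p+1},\qquad\|\delta_{w_1}-\delta_{w_2}\|\le c(1+|J_1|+|J_2|)^{p+1}|w_1-w_2| .
\label{sob}
\end{equation}
Let $y_0$ be the initial value of $\|\xi\|$, and let $\chi=N^{-1}\sum_i(1+|J_i(0)|)^{p+1}$. All the moments of $\chi$ are bounded uniformly in $N$, because $F\in\Sch$. The same holds for $y_0$, by the Marcinkiewicz-Zygmund inequality for sums of independent centered vectors in a Hilbert space.

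For a given realization, let $y(t)$ and $e(t)$ be the maxima over $[0,t]$ of $\|\xi\|$ and of $\sum_{k,\alpha}|\xi(e^{ik\theta}u_{k\alpha})|$. Below, $c$ and $q$ denote deterministic constants independent of $N$ and $t$. The velocity of a particle in phase space differs from $(\Omega(J),0)$ by at most $ce/\sqrt N$. Since $\Omega'$ is bounded, the particle stays within a distance $c(1+t)^2e/\sqrt N$ of its mean field trajectory. We also have $|\dot J_i|\le c$. The mean field flow preserves $F$ and has norm at most $c(1+t)^3$ on $\mathcal H$. Using Eq.~(\ref{sob}), we obtain
\[
y\le c(1+t)^q\chi\,(y_0+e).
\]
Next, we apply the Duhamel formula to Eq.~(\ref{klim}) with $a=e^{ik\theta}u_{k\alpha}$. The polynomial bound on $a^t$ gives
\[
e\le c(1+t)^q\,(y_0+y^2/\sqrt N).
\]
Finally, the first inequality in Eq.~(\ref{sob}) gives the crude bound $y\le c(1+t)^{p+1}\chi\sqrt N$. Altogether, there is a number $\Lambda=c(1+t)^q\chi\ge1$, with new constants $c$ and $q$, such that for $0\le s\le t$
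\begin{equation}
y(s)\le\Lambda\big(y_0+y(s)^2/\sqrt N\big),\qquad y(s)\le\Lambda\sqrt N .
\end{equation}
If $4\Lambda^2y_0<\sqrt N$, the first inequality prevents the continuous function $y(s)$ from reaching the value $2\Lambda y_0$. Otherwise, the second inequality gives $y(t)\le4\Lambda^3y_0$. In both cases $y(t)\le4\Lambda^3y_0$. Every moment of $\|\xi\|$ is therefore bounded by a polynomial in $t$, uniformly in $N$.

\end{document}
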